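# Fréchet Edit Distance, Simplified

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox, Nayyeri, Perry and Raichel showed that, for planar polygonal curves $\pi$ and $\sigma$, the fewest vertex insertions and deletions that bring $\sigma$ within continuous Fréchet distance $\delta$ of $\pi$ can be found in polynomial time. We give a shorter proof, built on one geometric lemma and one recurrence, whose running times match or improve theirs. We also derive all of their NP-hardness results for the weak variants from a single reduction.

## 1 Introduction

### 1.1 Motivation

One misplaced or missing sample can put two otherwise similar trajectories far apart in Fréchet distance. Fox, Nayyeri, Perry and Raichel [5] therefore proposed counting repairs. For a threshold $\delta>0$, their *Fréchet edit distance* $\mathsf{ed}(\pi,\sigma)$ is the least number of vertex insertions and deletions after which $\sigma$ is within Fréchet distance $\delta$ of $\pi$. With insertions only, it is written $\mathsf{Ied}(\pi,\sigma)$ and may be infinite.

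Their main algorithmic theorem computes both quantities in polynomial time for continuous curves in the plane. The obstacle is that a block of inserted vertices may be matched to a piece of $\pi$ that starts and ends inside edges, so there is a continuum of subproblems. We show that a three-vertex zigzag and the convexity of a ball are enough to remove this obstacle.

### 1.2 Our Results

Let $\pi$ have $m$ vertices, let $\sigma$ have $n$ vertices, and let $k\ge1$ be an edit budget.

1. For the **strong continuous Fréchet distance** in $\mathbb R^2$, we reprove the main theorem of [5, Sections 4.2–4.3] with the following bounds.

   | Task | Fox et al. [5] | Theorem 6 |
   |---|---|---|
   | Decide $\mathsf{Ied}\le k$ | $O(nm^3(k^2+m\log^2m))$ | $O(nm^4\log^2 m)$ |
   | Compute $\mathsf{Ied}$ | $O(nm^5)$ | $O(nm^4\log^2 m)$ |
   | Decide $\mathsf{ed}\le k$ | $O(knm^3(k^2+m\log^2m))$ | $O(knm^2(k+m^2\log^2m))$ |
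   | Compute $\mathsf{ed}$ | $O((m+n)^3nm^3)$ | $O(n^2m^2(n+m^2\log^2m))$ |

   As in [5], we call the classical algorithm of Guibas et al. [7] for simplifying a single curve. It is our only subroutine, and we use no lemma of [5].

2. For the **weak discrete Fréchet distance** in $\mathbb R^1$ and the **weak continuous Fréchet distance** in $\mathbb R^2$, we prove every hardness result of [5, Section 6] by one self-contained reduction from 3-colouring (Theorem 10).

The separate algorithms in [5] for the strong discrete distance and for deletions on both curves already have short proofs, and we do not revisit them.

### 1.3 Related and Improved Upon Prior Work

The algorithm in [5] rests on four ingredients:

- a reduction that prescribes the endpoints of a minimum vertex curve;
- a clipping lemma that yields canonical inserted subcurves, with further families for the two ends of $\sigma$;
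- layered DAG complexes that contain those subcurves;
- an extension of the product complex algorithm of Har-Peled and Raichel [8].

Our Lemma 3 and its corollary replace the first two ingredients. They borrow two ideas from [5]: forcing a curve through a point by alternating between tangent balls, and replacing a prefix by a segment. The new observation is that the same zigzag also makes the cost of an inserted block independent of its starting position within an edge. Since the algorithm then needs only these costs, one recurrence replaces the last two ingredients.

Our table stores the earliest reachable point on each edge for each budget. This device comes from work on vertex-restricted simplification by van Kreveld, Löffler and Wiratma [9] and by Bringmann and Ray Chaudhury [2]. Buchin and Plätz [4] gave a related dynamic program for deletions.

The hardness proofs in [5] reduce from 3SAT, following Buchin et al. [3]. From these papers we keep the widely spaced levels, the small offsets that encode binary choices, and the neutral runs along which a walker can move back and forth. The three-run shape of $\sigma$ also comes from [5]. Our change is to let the three runs represent three colour classes. Destroying a run then only loses a colour. As a result, we need none of the clause gadgets, containment gadget, or enlarged insertion gadgets of [5].

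## 2 Preliminaries

We write $B(s,\delta)$ for the closed Euclidean ball, $\circ$ for concatenation of sequences, and $P^R$ for the reversal of $P$. Running times are for the real RAM.

**Fréchet Distance.** A curve $P=\langle P_1,\dots,P_N\rangle$ has size $|P|=N$. We also view it as the piecewise linear map on $[1,N]$ with $P(i)=P_i$, and write $P[x,y]$ for its restriction to $[x,y]$.

Two curves *match*, written $P\approx Q$, if their Fréchet distance is at most $\delta$. Equivalently [1], two walkers can traverse them from start to end, continuously and with pauses but no backtracking, while staying within distance $\delta$. The empty sequence matches nothing. We use two standard facts. The first is immediate from the definition, and the second follows from convexity of the norm.

**Fact 1.**

(a) For any $u\in[1,|Q|]$, we have $P\approx Q$ if and only if some $x$ satisfies $P[1,x]\approx Q[1,u]$ and $P[x,|P|]\approx Q[u,|Q|]$.

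(b) Two segments, possibly degenerate, match if their first endpoints are within $\delta$ and their last endpoints are within $\delta$.

**Weak Variants.** For the *weak continuous* distance, the walkers may backtrack. For the *weak discrete* distance, they occupy only vertices, and in each step each walker stays put or moves to a neighbouring vertex. Repeating a vertex consecutively changes none of these distances.

## 3 Continuous Fréchet Distance

We first find the cost of the insertions between two consecutive surviving vertices of $\sigma$. We then choose the survivors by dynamic programming. Assume $m\ge2$, repeating a vertex if necessary.

### 3.1 Minimum Vertex Curves

Let $\mathsf{mv}(P)=\min\{|Q| : Q\approx P\}$. The vertices of $Q$, including its endpoints, are unrestricted.

**Theorem 2** (Guibas, Hershberger, Mitchell and Snoeyink [7, Theorem 14]). *For a curve $P$ in $\mathbb R^2$ with $N$ vertices, $\mathsf{mv}(P)$ can be computed in $O(N^2\log^2N)$ time.*

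Fix a vector $v$ of length $\delta$. For a point $s$, define the zigzag
$$Z(s)=\langle s-v,\ s+v,\ s-v\rangle .$$

**Lemma 3.** *Let $P$ begin with the three vertices of $Z(s)$, and let $x\ge3$ satisfy $P[1,x]\subseteq B(s,\delta)$. If $Q\approx P$, then some curve $Q'\approx P[x,|P|]$ starts at $s$, ends where $Q$ ends, and has $|Q'|\le|Q|$.*

*Proof.* Let $N=|Q|$. Choose $u$ with $Q[1,u]\approx P[1,x]$ and $Q[u,N]\approx P[x,|P|]$. Let $Q'$ be the segment from $s$ to $Q(u)$, followed by $Q[u,N]$. Both ends of this segment are within $\delta$ of $P(x)$, so $Q'\approx P[x,|P|]$. It remains to count vertices.

If $u\ge2$, then $Q'=\langle s,Q(u),Q_{\lfloor u\rfloor+1},\dots,Q_N\rangle$ has at most $N$ vertices.

If $u<2$, then $Q[1,u]$ is a segment, possibly degenerate. It contains, in order, points $q_1,q_2,q_3$ matched to the vertices of $Z(s)$. Since $q_1$ and $q_3$ lie in $B(s-v,\delta)$, so does $q_2$. But $q_2$ also lies in $B(s+v,\delta)$, and these balls meet only at $s$. Hence $s$ lies on $Q[1,u]$, and $Q'$ is the curve $\langle s,Q_2,\dots,Q_N\rangle$. ∎

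To treat the ends of $\sigma$ like its interior, add *sentinel* indices $0$ and $n+1$. For a sentinel $i$, both $\sigma_i$ and $Z(\sigma_i)$ denote the empty sequence.

**Definition 4.** For $1\le j\le n$ and $1\le b<m$, the *window* of $j$ on edge $b$ is the closed, possibly empty, interval
$$I(j,b)=\{y\in[b,b+1] : \|\pi(y)-\sigma_j\|\le\delta\}.$$
Set $I(0,1)=\{1\}$ and $I(n+1,m-1)=\{m\}$. All other sentinel windows are empty.

For $i<j$ and positions $x\le y$ in windows of $i$ and $j$ respectively, let $\lambda_{ij}(x,y)$ be the least size of a possibly empty sequence $\gamma$ such that
$$\sigma_i\circ\gamma\circ\sigma_j\approx\pi[x,y].$$

The next statement shows that $\lambda_{ij}(x,y)$ depends only on the two windows.

**Corollary 5.** *Let $i<j$, $x\in I(i,a)$, $y\in I(j,b)$ and $x\le y$. Let $\rho\in\{0,1,2\}$ count the non-sentinels among $i$ and $j$, and put*
$$P=Z(\sigma_i)\circ\pi[\min I(i,a),\ \max I(j,b)]\circ Z(\sigma_j).$$
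*Then $\lambda_{ij}(x,y)$ equals*
$$w(i,a,j,b):=\max\{0,\ \mathsf{mv}(P)-\rho\}.$$

*Proof.* The curve $P$ consists of a prefix, then $\pi[x,y]$, then a suffix. The prefix is trivial if $i$ is a sentinel. Otherwise it lies in $B(\sigma_i,\delta)$, because all its vertices do. The same holds for the suffix and $j$.

If $\sigma_i\circ\gamma\circ\sigma_j$ matches $\pi[x,y]$, then it also matches $P$, by pausing at its endpoints during the prefix and suffix. So $\mathsf{mv}(P)\le|\gamma|+\rho$, which gives $w\le\lambda_{ij}(x,y)$.

Conversely, take $Q\approx P$ of size $\mathsf{mv}(P)$. Apply Lemma 3 at the start, unless $i$ is a sentinel. Then apply it at the end by reversing both curves, unless $j$ is a sentinel. The result matches $\pi[x,y]$, has the required endpoints, and has at most $\mathsf{mv}(P)$ vertices. If $\rho=2$ and it is the single point $\sigma_i=\sigma_j$, then the empty $\gamma$ works. Otherwise it has the form $\sigma_i\circ\gamma\circ\sigma_j$ with $|\gamma|\le\mathsf{mv}(P)-\rho$. ∎

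If the two windows contain no pair $x\le y$, set $w(i,a,j,b)=\infty$.

### 3.2 The Algorithm

A *chain ending at $(j,y)$* consists of indices $0=i_0<\dots<i_t=j$ and positions $1=x_0\le\dots\le x_t=y$, where each $x_h$ lies in a window of $i_h$. Its cost is
$$\sum_{h=1}^t\Big((i_h-i_{h-1}-1)+\lambda_{i_{h-1}i_h}(x_{h-1},x_h)\Big).$$
The first term counts deletions and the second counts insertions.

An optimal edit sequence never deletes an inserted vertex. It is therefore described by the surviving indices and by the blocks $\gamma_h$ inserted before, between and after them. By Fact 1(a), the edited curve matches $\pi$ exactly when $\pi$ can be cut into consecutive pieces matching the curves $\sigma_{i_{h-1}}\circ\gamma_h\circ\sigma_{i_h}$. Hence $\mathsf{ed}(\pi,\sigma)$ is the least cost of a chain ending at $(n+1,m)$. The same holds for $\mathsf{Ied}(\pi,\sigma)$ if chains may not skip indices.

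Let $E(j,b,c)$ be the smallest $y\in I(j,b)$ such that a chain of cost at most $c$ ends at $(j,y)$, with $\min\emptyset=\infty$. Thus $E(0,1,c)=1$ for $c\ge0$, and every other entry with $j=0$ or $c<0$ is $\infty$.

A step from $x\in I(i,a)$ to $y\in I(j,b)$ is allowed exactly when $x\le y$. By Corollary 5, all such steps have the same cost. So the smallest attainable $x$ is always best, and for $j\ge1$,
$$E(j,b,c)=\min_{\substack{0\le i<j\\ 1\le a<m}}\ \min\Big\{y\in I(j,b)\ :\ y\ge E\big(i,\ a,\ c-(j-i-1)-w(i,a,j,b)\big)\Big\}.$$
The windows are closed, so by induction on $j$ all finite minima are attained. At most $k$ edits suffice if and only if $E(n+1,m-1,k)<\infty$. For insertions only, we restrict the recurrence to $i=j-1$.

**Running Time.** Let $g$ bound the number of indices $i$ considered for each $j$. For insertions only, $g=1$. In general we need only $j-i-1\le k$, so $g\le\min\{k,n\}+1$.

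There are $O(gnm^2)$ values of $w$. Each takes at most one call to Theorem 2, on at most $m+6$ vertices. The table has $O(knm)$ entries, which we fill in increasing order of $j$ in $O(gm)$ time each. The total is
$$O\big(gnm^2(k+m^2\log^2m)\big).$$

To compute the distances themselves, we take $k$ large enough and return the least $c$ with $E(n+1,m-1,c)<\infty$, or $\infty$ if there is none.

For $\mathsf{ed}$, the budget $k=m+n$ suffices, since we can replace $\sigma$ by $\pi$. For $\mathsf{Ied}$, the budget $k=m$ suffices. Indeed, any feasible solution matches $\sigma_1,\dots,\sigma_n$ to positions $x_1\le\dots\le x_n$. Give $\pi_a$ position $a$, and merge the $m$ vertices of $\pi$ into $\sigma$ in order of position. By Fact 1(b), the result matches $\pi$ segment by segment.

This proves the main theorem.

**Theorem 6.** *Let $\pi$ and $\sigma$ be curves in $\mathbb R^2$ with $m$ and $n$ vertices, and let $\delta>0$.*

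*(a) $\mathsf{Ied}(\pi,\sigma)$ can be computed in $O(nm^4\log^2m)$ time.*

*(b) For any integer $k\ge1$, whether $\mathsf{ed}(\pi,\sigma)\le k$ can be decided in $O(knm^2(k+m^2\log^2m))$ time.*

*(c) $\mathsf{ed}(\pi,\sigma)$ can be computed in $O(n^2m^2(n+m^2\log^2m))$ time.*

**Remark 7.** Planarity was used only in Theorem 2. Some algorithm for $\mathsf{mv}$ is unavoidable, since $\mathsf{ed}(\pi,\sigma)=1+\mathsf{mv}(\pi)$ when $\sigma$ is one point far from $\pi$.

For deletions only, we keep just the steps with $w=0$, and Theorem 2 is not needed. For fixed $i,j,c$, the minimum over $a$ is found for all $b$ by one $O(m)$ time Alt–Godau sweep [1] of $\pi$ against the segment or point $\sigma_i\circ\sigma_j$. This recovers the $O(k^2mn)$ bound of [4, 5] in any fixed dimension.

## 4 Hardness

We treat the weak discrete distance on the line and the weak continuous distance in the plane together, with $\delta=1$. In the discrete setting, the *points* of a curve are its vertices and its *subcurves* are its contiguous subsequences. In both settings, $x$ now denotes the first coordinate of a point.

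### 4.1 Reduction Framework

Deciding whether a graph is 3-colourable is NP-complete [6]. Let $G$ have vertices $1,\dots,N$ and edges numbered $1,\dots,M$, where $M\ge1$. For a level $e\in\{0,\dots,M+1\}$ and an offset $t\in[-2,2]$, put
$$p(e,t)=\begin{cases}10e+t&\text{on the line,}\\ \big(10e,\ (-1)^e(10+t)\big)&\text{in the plane.}\end{cases}$$
In both cases $\|p(e,t)-p(e,t')\|=|t-t'|$.

Let $\ell=p(0,0)$ and $r=p(M+1,0)$. Their first coordinates are $0$ and $H:=10(M+1)$. For a vector $t$ of $M$ offsets, let
$$S(t)=\langle p(1,t_1),\dots,p(M,t_M)\rangle .$$
We call $\ell\circ S(t)\circ r$, traversed in either direction, the *run* of $S(t)$.

Let $W=S(0)$. For a vertex $u$ of $G$, let $T_u=S(t^u)$, where $t^u_e$ is $2$ if $u$ is the smaller endpoint of edge $e$, is $-2$ if $u$ is the larger endpoint, and is $0$ otherwise. The fixed curve alternates between runs of $W$ and runs of the $T_u$:
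$$\pi=(\ell\circ W\circ r\circ T_1^R)\circ\dots\circ(\ell\circ W\circ r\circ T_N^R)\circ\ell\circ W\circ r .$$

The edited curve has the form
$$\sigma(A_1,A_2,A_3)=\ell\circ A_1\circ r\circ A_2^R\circ\ell\circ A_3\circ r .$$
With $D=\langle p(1,-1),p(1,1),\dots,p(M,-1),p(M,1)\rangle$, the two inputs we use are
$$\sigma_{\rm del}=\sigma(D,D,D)\qquad\text{and}\qquad\sigma_{\rm ins}=\langle\ell,r,\ell,r\rangle .$$
The budget, when there is one, is $k=3M$.

**Lemma 8.** *If $G$ is 3-colourable, then some curve $\sigma'$ within weak distance $1$ of $\pi$ can be obtained both from $\sigma_{\rm del}$ by deleting $3M$ interior vertices and from $\sigma_{\rm ins}$ by inserting $3M$ vertices.*

*Proof.* Fix a proper colouring. For $c\in\{1,2,3\}$, let $s^c_e=-1$ if the larger endpoint of $e$ has colour $c$, and let $s^c_e=1$ otherwise. The curve $\sigma'=\sigma(S(s^1),S(s^2),S(s^3))$ can be obtained in both stated ways.

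Every entry of $s^c$ is within $1$ of $0$. Because the colouring is proper, it is also within $1$ of the corresponding entry of $t^u$ for each $u$ of colour $c$. So the $c$th run of $\sigma'$ can be walked level by level, in either direction, together with a run of $W$ or with the run of any such $T_u$.

In particular, while the walker on $\pi$ goes back and forth along one run of $W$, the walker on $\sigma'$ can travel to either of its two copies of $r$. For $u=1,\dots,N$, use the run of $W$ preceding $T_u$ to bring the walker on $\sigma'$ to the $r$-end of the run for $u$'s colour. Then walk that run together with the run of $T_u$. Finally, use the last run of $W$ to reach the ends of both curves. ∎

### 4.2 Weak Deletion and Insertion

Call a point *left* if $x\le1$ and *right* if $x\ge H-1$. A *crossing* of a curve is an inclusion-minimal subcurve with one left and one right endpoint. No interior point of a crossing is left or right, so distinct crossings overlap at most in an endpoint.

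**Lemma 9.** *Let $\sigma'$ be any curve within weak distance $1$ of $\pi$. Each vertex $u$ of $G$ can be assigned a crossing $C_u$ of $\sigma'$ such that*

*(i) adjacent vertices receive different crossings, and*

*(ii) each $C_u$ has at least $M$ vertices of $\sigma'$ in its interior.*

*Proof.* Fix a traversal, and let $\widehat T_u$ be the run of $T_u$ in $\pi$. Consider the first time the walker on $\pi$ reaches the $\ell$-end of $\widehat T_u$, and the last earlier time it is at the $r$-end. Between these times it stays on $\widehat T_u$, while the walker on $\sigma'$ moves from a right point to a left point.

Take a minimal subinterval of time in which the walker on $\sigma'$ moves from a right point to a left point. It meets no left or right point in between, so it covers exactly one crossing. Call this crossing $C_u$. Meanwhile the walker on $\pi$ goes from $x\ge H-2$ to $x\le2$, and so passes every vertex of $T_u$. Therefore:

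1. every point of $C_u$ is within $1$ of $\widehat T_u$;
2. every vertex of $T_u$ is within $1$ of $C_u$.

For (i), let edge $e$ join $u<u'$, and suppose $C_u=C_{u'}$. By properties 1 and 2, the vertex $p(e,2)$ of $T_u$ is within $2$ of $\widehat T_{u'}$, whose vertex at level $e$ is $p(e,-2)$. On the line this is impossible, since $\widehat T_{u'}$ has no vertex in $(10e-2,10e+8)$. In the plane, each point $(x,y)$ of $\widehat T_{u'}$ with $|x-10e|\le2$ has $(-1)^ey\le8$, whereas $p(e,2)$ has $(-1)^ey=12$. So it is impossible there too.

For (ii) on the line, the $M$ vertices of $T_u$ lie in $[8,H-8]$ and are pairwise at least $6$ apart. Property 2 then gives $M$ distinct interior vertices of $C_u$.

For (ii) in the plane, the edges of $\widehat T_u$ have slope at most $2.4$ in absolute value. So for $0\le e\le M+1$, its points with $|x-10e|\le2$ satisfy $(-1)^ey\ge8-4.8>1$. By property 1, the points of $C_u$ with $|x-10e|\le1$ satisfy $(-1)^ey>0$. Starting from its left end, $C_u$ reaches $x=1,10,20,\dots,10M,H-1$ in this order. Thus $y$ changes sign at least $M+1$ times along $C_u$. A segment accounts for at most one sign change, so $C_u$ has at least $M$ interior vertices. ∎

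By (i), the map $u\mapsto C_u$ is a proper colouring of $G$. It remains to check that the permitted edits leave at most three colours.

**Deletions.** Along $\sigma_{\rm del}$, the quantity $x-5$ changes sign three times, and deleting vertices cannot increase this number. Each crossing contains such a sign change. So any number of deletions leaves at most three crossings.

**Insertions, with or without deletions.** Every vertex of $\sigma_{\rm ins}$ is left or right. After at most $3M$ edits, at most $3M$ vertices are neither. By (ii), there are at most three distinct crossings among the $C_u$.

Together with Lemma 8, this shows that in each case the permitted edits can achieve weak distance at most $1$ if and only if $G$ is 3-colourable.

Deletions from $\pi$ alone are handled by exchanging the two curves. For $k$ deletions from both curves, repeat each vertex of $\pi$ consecutively $k+1$ times, so that deletions from $\pi$ have no effect. Finally, vertex-restricted shortcuts are the same as unlimited deletions that keep both endpoints, and the deletions in Lemma 8 do keep them. We have proved the following.

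**Theorem 10.** *For the weak discrete Fréchet distance in $\mathbb R^1$, and for the weak continuous Fréchet distance in $\mathbb R^2$, it is NP-hard to decide whether the distance between $\pi$ and $\sigma$ can be made at most $\delta$ using any one of the following, where $k$ is part of the input:*

*(a) any number of deletions from $\sigma$;*

*(b) at most $k$ deletions from $\sigma$, from $\pi$, or from both;*

*(c) at most $k$ insertions into $\sigma$;*

*(d) at most $k$ insertions and deletions on $\sigma$;*

*(e) any number of vertex-restricted shortcuts on $\sigma$.*
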